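\documentclass[a4paper,11pt]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\pres}[2]{\langle\, #1 \mid #2 \,\rangle}
\newcommand{\gp}[1]{\langle #1 \rangle}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Notational convention}
\newtheorem*{excursion}{Excursion}

\begin{document}

\title{A classification of one-relator groups\\ with non-trivial centre}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Pietrowski showed in 1974 that a non-abelian one-relator group with non-trivial centre is a stem product of infinite cyclic groups or an HNN extension of one. We determine which of these groups really are one-relator groups. The answer is a Euclidean algorithm on the exponents, and it confirms a conjecture of McCool. More generally, we list all generalized Baumslag--Solitar groups that can be defined by a single relator. The proof tracks powers of two generators along the stem while confining them to a finite part of an infinite cyclic cover.

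\medskip\noindent\textbf{MSC2020 classes:} 20F05 (primary), 20E06, 20E08 (secondary)
\end{abstract}

\section{Introduction}

A \emph{generalized Baumslag--Solitar group}, or \emph{GBS group}, is the fundamental group of a finite graph of groups whose vertex and edge groups are all infinite cyclic. When the graph is a path we obtain, after removing redundant generators, a \emph{stem product}
\begin{equation}\label{eq:stem}
\pres{x_0,\ldots,x_n}{x_0^{p_0}=x_1^{q_1},\ x_1^{p_1}=x_2^{q_2},\ \ldots,\ x_{n-1}^{p_{n-1}}=x_n^{q_n}},
\end{equation}
in which every exponent is at least $2$. Torus knot groups are familiar examples. Building on work of Murasugi~\cite{Murasugi} and of Baumslag and Taylor~\cite{BT}, Pietrowski proved the following.

\begin{theorem}[\cite{Pietrowski}]\label{thm:piet}
A one-relator group with non-trivial centre is cyclic, or $\Z^2$, or a stem product~\eqref{eq:stem} with $n\geq1$, or a group
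\begin{equation}\label{eq:loop}
\pres{t,x_0,\ldots,x_n}{tx_0t^{-1}=x_n,\ x_0^{p_0}=x_1^{q_1},\ \ldots,\ x_{n-1}^{p_{n-1}}=x_n^{q_n}}
\end{equation}
with $n\geq 1$, all $p_j,q_j\geq2$, and $p_0\cdots p_{n-1}=q_1\cdots q_n$.
\end{theorem}

This leaves the problem of saying which of the groups \eqref{eq:stem} and \eqref{eq:loop} are one-relator groups. Meskin, Pietrowski, and Steinberg~\cite{MPS} gave sufficient conditions, which cover all two-generator stem products with $n\leq2$. Collins~\cite{Collins77} showed that the two-generator group
\begin{equation}\label{eq:collins}
\pres{x_0,x_1,x_2,x_3}{x_0^2=x_1^2,\ x_1^5=x_2^5,\ x_2^3=x_3^3}
\end{equation}
is not a one-relator group. For $n=1$, Zieschang~\cite{Zieschang} and Collins~\cite{Collins78} classified the generating pairs and found those on which one relator suffices. McCool~\cite{McCool} produced examples by alternating two operations: Nielsen transformations that multiply a generator by a central element, and adjunction of a root of a generator. He conjectured that every one-relator stem product arises in this way. Metaftsis~\cite{Metaftsis} gave an algorithm that decides whether one relator suffices on a given generating set. More recently, one-relator GBS groups have appeared as an exceptional class in several structure theorems~\cite{BK,Linton,Button}.

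In this paper we solve the problem and prove McCool's conjecture. We first treat stem products with a marked pair of generators.

\begin{convention}
A \emph{chain} of \emph{length} $n\geq0$ is a sequence of positive integers
\[ c=(q_0,p_0;\,q_1,p_1;\,\ldots;\,q_n,p_n) \]
such that $\gcd(q_i,p_j)=1$ whenever $i\leq j$, and such that its \emph{inner entries} (those other than $q_0$ and $p_n$) are at least $2$. We write $G(c)$ for the group \eqref{eq:stem} and put
\[ a=x_0^{q_0},\qquad b=x_n^{p_n},\qquad \alpha=p_0\cdots p_n,\qquad \beta=q_0\cdots q_n. \]
By Lemma~\ref{lem:track}, the elements $a$ and $b$ generate $G(c)$ and satisfy $a^\alpha=b^\beta$. We call $c$ \emph{one-related} if $G(c)$ has a presentation $\pres{a,b}{R(a,b)}$ on these generators.
\end{convention}

We use two kinds of moves, each of which takes chains to chains.
\begin{itemize}
\item A \emph{shift} replaces $q_0$ by a positive integer congruent to $\pm q_0$ modulo $\alpha$, or replaces $p_n$ by a positive integer congruent to $\pm p_n$ modulo $\beta$.
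\item A \emph{pruning} requires $n\geq1$. It deletes the first pair if $q_0=1$, or the last pair if $p_n=1$.
\end{itemize}
A chain is \emph{reducible} if some sequence of moves takes it to a chain of length $0$. It is \emph{rigid} if
\[ n\geq1,\qquad 2\leq q_0\leq\alpha/2,\qquad 2\leq p_n\leq\beta/2. \]
A chain of positive length that is not rigid admits a move that decreases the sum of its entries. So every chain can be taken to one that is rigid or has length $0$.

\begin{maintheorem}\label{thm:A}
A chain is one-related if and only if it is reducible. More precisely:
\begin{itemize}
\item[\textup{(a)}] if two chains differ by a move, then both or neither are one-related;
\item[\textup{(b)}] every chain of length $0$ is one-related;
\item[\textup{(c)}] no rigid chain is one-related.
\end{itemize}
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
Let $n\geq1$.
\begin{itemize}
\item[\textup{(a)}] The group \eqref{eq:stem} is a one-relator group if and only if there are $q_0$ and $p_n$ for which $(q_0,p_0;\ldots;q_n,p_n)$ is a reducible chain. It suffices to test $q_0=1$ with $2p_n\leq q_1\cdots q_n$, and $p_n=1$ with $2q_0\leq p_0\cdots p_{n-1}$.
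\item[\textup{(b)}] A group \eqref{eq:loop} as in Theorem~\ref{thm:piet} is a one-relator group if and only if, after some cyclic permutation of the pairs $(p_0,q_1),\ldots,(p_{n-1},q_n)$, the sequence $(1,p_0;\,q_1,p_1;\,\ldots;\,q_n,1)$ is a reducible chain.
\end{itemize}
\end{maintheorem}

Together with Theorem~\ref{thm:piet}, this classifies the one-relator groups with non-trivial centre. A shift is a central Nielsen transformation, and the reverse of a pruning adjoins a root of a generator. Hence Part~(a) says that every one-relator stem product is obtained from $\Z$ by McCool's two operations. The hypothesis on the centre can also be relaxed.

\begin{maintheorem}\label{thm:C}
The non-cyclic one-relator GBS groups are, up to isomorphism, precisely the following:
\begin{itemize}
\item[\textup{(a)}] $G(c)$, where $c$ is a reducible chain of positive length;
\item[\textup{(b)}] $\pres{G(c),t}{tat^{-1}=b^{\pm1}}$, where $c$ is a reducible chain.
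\end{itemize}
\end{maintheorem}

Collins's group \eqref{eq:collins} is an instance of a general obstruction.

\begin{maincorollary}\label{cor:D}
If $n\geq3$, $2q_1\leq p_1\cdots p_{n-1}$, and $2p_{n-1}\leq q_1\cdots q_{n-1}$, then \eqref{eq:stem} is not a one-relator group.
\end{maincorollary}

\begin{remark}
For $n=1$, Theorem~\ref{thm:A} recovers the result of~\cite{Collins78}. For instance, the rigid chain $(3,2;3,4)$ is a generating pair of the trefoil group that needs more than one relator, compare~\cite{DP}. The chain $(9,2;3,4)$ marks the same group and is reducible, with relator $(ab^{-3})^2((ab^{-3})^2b^{-1})^3$. The sufficiency of our conditions is essentially the construction of~\cite{MPS,McCool}; our contribution is their necessity.
\end{remark}

The proof of Lemma~\ref{lem:track} follows in part an argument of Cuno and Williams~\cite[Lemmas~3.1 and~3.3]{CW}. They carry a power of a generator along a path of relations $x^\alpha=y^\beta$, use coprimality to eliminate generators, and kill generators when coprimality fails. We carry powers of $a$ and $b$ inwards from the two ends of the stem in a similar way. A one-relator presentation forces this process to succeed using only powers below an explicit bound, and we show that for a rigid chain it cannot.

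\section{Windows}\label{sec:windows}

We use two theorems of Magnus (see~\cite[Chapter~II]{LS}). By the \emph{Freiheitssatz}, a set of generators of a one-relator group that omits a letter of the cyclically reduced relator is a basis of a free subgroup. By the \emph{conjugacy theorem}, two elements of a free group with the same normal closure are conjugate up to inversion. We begin with tracking in its unrestricted form, which is well known for stem products~\cite{MPS,Levitt}.

\begin{lemma}\label{lem:track}
Let $q_0,p_n$ be any positive integers and put $a=x_0^{q_0}$ and $b=x_n^{p_n}$ in the group \eqref{eq:stem}. Then
\[ a^{p_0\cdots p_{j-1}}=x_j^{q_0\cdots q_j}\quad\text{and}\quad b^{q_{j+1}\cdots q_n}=x_j^{p_j\cdots p_n}\qquad(0\leq j\leq n). \]
Moreover, $a$ and $b$ generate the group if and only if $\gcd(q_i,p_j)=1$ for all $i\leq j$.
\end{lemma}

\begin{proof}
The equations follow by induction along the stem. Under the coprimality condition they give $x_j\in\gp{a,b}$. Conversely, suppose that a prime $\ell$ divides $q_i$ and $p_j$, with $j-i\geq0$ minimal. Then $\ell$ divides none of $p_i,\ldots,p_{j-1},q_{i+1},\ldots,q_j$. So there is an epimorphism onto $\Z/\ell\Z$ that sends $x_i$ to $1$ and kills $x_k$ for $k<i$ and for $k>j$. It kills both $a$ and $b$.
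\end{proof}

Fix a chain $c$ of length $n\geq1$ and let $G=G(c)$. Let $\varphi\colon G\to\Z$ be the epimorphism for which all $d_j=\varphi(x_j)$ are positive. Define $e_0,\ldots,e_{n+1}$ by $e_j=q_jd_j$ and $e_{j+1}=p_jd_j$ ($0\leq j\leq n$); the relations make this consistent. Put
\[ A=e_0=\varphi(a),\qquad B=e_{n+1}=\varphi(b),\qquad W=\sum_{j=0}^{n+1}e_j-\sum_{j=0}^nd_j. \]
Since $a$ and $b$ generate $G$, we have $\gcd(A,B)=1$.

The group $\ker\varphi$ acts freely on the Bass--Serre tree $\cT$ of \eqref{eq:stem}. The quotient $\Theta$ is the finite graph with vertices $(j,h\bmod d_j)$ for $0\leq j\leq n$, and edges $(j,h\bmod e_j)$ for $1\leq j\leq n$. Such an edge joins $(j-1,h\bmod d_{j-1})$ to $(j,h\bmod d_j)$. Thus $\ker\varphi\cong\pi_1\Theta$ is finitely generated and free, and $\chi(\Theta)=A+B-W$.

Let $\Gamma$ be the graph with vertex set $\Z$ that has, for each $h$, an $a$-edge from $h$ to $h+A$ and a $b$-edge from $h$ to $h+B$. It is the quotient of the Cayley graph of $G$ by $\ker\varphi$, so there is a natural epimorphism $\pi_1\Gamma\to\ker\varphi$. For an interval $I\subseteq\Z$ let $\Gamma_I$ be the subgraph induced on $I$. An interval of exactly $W$ integers is a \emph{window}. The next lemma is a form of the standard Magnus--Moldavanski\u{\i} argument, compare~\cite[\S4]{Brown}.

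\begin{lemma}\label{lem:window}
Suppose that $c$ is one-related, with cyclically reduced relator $R$.
\begin{itemize}
\item[\textup{(a)}] For every window $I$, the graph $\Gamma_I$ is connected and $\pi_1\Gamma_I\to\ker\varphi$ is an isomorphism.
\item[\textup{(b)}] The highest and lowest vertices of a loop in $\Gamma$ labelled $R$ differ by $W$, and the loop passes through its highest vertex only once.
\end{itemize}
\end{lemma}

\begin{proof}
As $a^\alpha=b^\beta$, the word $R$ is not empty. Let $\omega$ be the difference between the highest and lowest vertices of its loop. If $|I|=A+B$, then $\Gamma_I$ is a single circuit, on which the steps $+A$ and $-B$ realize addition of $A$ modulo $A+B$. Hence $\Gamma_I$ is a forest when $|I|<A+B$ and is connected when $|I|\geq A+B-1$. In particular $\omega\geq A+B-1$.

Let $X$ be the infinite cyclic cover of the presentation complex. Its $1$-skeleton is $\Gamma$ and $\pi_1X=\ker\varphi$. Let $X_I$ be the largest subcomplex with vertex set $I$. The complex $X_{[0,\omega]}$ arises from $\Gamma_{[0,\omega-1]}$ by adding a vertex of degree two and one $2$-cell. So
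\[ \pi_1X_{[0,\omega]}=(M*\gp{y})/\langle\!\langle R\rangle\!\rangle,\qquad M=\pi_1\Gamma_{[0,\omega-1]}, \]
where $y^{\pm1}$ occurs in $R$ once for each passage through the vertex $\omega$. By the Freiheitssatz, $M$ embeds in $\pi_1X_{[0,\omega]}$, and likewise so does $\pi_1\Gamma_{[1,\omega]}$.

It follows inductively that, when an interval $J$ with $|J|\geq\omega$ is extended by one integer, $\pi_1X_J$ is replaced by its amalgamated product with a copy of $\pi_1X_{[0,\omega]}$ over one of these two subgroups. As $\pi_1X$ is finitely generated, such extensions eventually have no effect. Therefore both subgroups equal $\pi_1X_{[0,\omega]}$. Then no extension has any effect, and $M\to\pi_1X$ is an isomorphism. Comparing Euler characteristics gives $A+B-\omega=\chi(\Theta)$, so $\omega=W$.

Finally, $y$ equals some $m\in M$ in $\pi_1X_{[0,\omega]}\cong M$. So $R$ and $ym^{-1}$ have the same normal closure in $M*\gp{y}$. By the conjugacy theorem, $y^{\pm1}$ occurs in $R$ exactly once.
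\end{proof}

From now on let $I=\{0,\ldots,W-1\}$. A \emph{closed system} is a family of equivalence relations $\approx_0,\ldots,\approx_n$ on $I$ with the following properties.
\begin{itemize}
\item[(C1)] If $h\approx_jh'$, then $h\equiv h'\pmod{d_j}$.
\item[(C2)] If $h\equiv h'\pmod A$, then $h\approx_0h'$. If $h\equiv h'\pmod B$, then $h\approx_nh'$.
\item[(C3)] If $1\leq j\leq n$ and $h\equiv h'\pmod{e_j}$, then $h\approx_{j-1}h'$ if and only if $h\approx_jh'$.
\end{itemize}
Such a system describes a folded graph in the sense of Stallings~\cite{Stallings}.

\begin{prop}\label{prop:closed}
If $c$ is one-related, then in every closed system each $\approx_j$ is congruence modulo $d_j$.
\end{prop}

\begin{proof}
Define a graph $\Theta'$ whose vertices at level $j$ are the classes of $\approx_j$. Its edges between levels $j-1$ and $j$ are the non-empty intersections of these classes with residue classes modulo $e_j$. By (C3) these are also the non-empty intersections of the classes of $\approx_{j-1}$ with residue classes modulo $e_j$. Each edge joins the two classes containing it. An edge is determined by either endpoint together with its residue, so the natural map $\Theta'\to\Theta$ given by (C1) is an immersion.

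Let $\sigma=[v_0,v_n]$ be the fundamental segment of $\cT$. Map the Cayley graph of $G$ equivariantly to $\cT$ by sending $g$ to $gv_0$, collapsing the $a$-edges, and sending the edge from $g$ to $gb$ to the path $g\sigma$ followed by the reverse of $gb\sigma$. The quotient map $\Gamma\to\Theta$ induces the natural epimorphism onto $\ker\varphi$.

The classes of each $h\in I$ form a path in $\Theta'$ lying over the image of $g\sigma$, where $\varphi(g)=h$. By (C2) these paths fit together to factor $\Gamma_I\to\Theta$ through $\Theta'$. Lemma~\ref{lem:window}\,(a) now shows that $\Theta'$ is connected and that $\pi_1\Theta'\to\pi_1\Theta$ is onto.

Take two vertices of $\Theta'$ with the same image and a reduced path between them. Its image is a reduced loop, which by surjectivity is also the image of a reduced loop at the first vertex. Lifts under an immersion are unique, so the two vertices coincide.
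\end{proof}

\section{Proving Theorem~\ref{thm:A}}

\subsection{Strategy}

We first show that moves preserve one-relatedness in both directions. For a rigid chain we then construct a closed system that contradicts Proposition~\ref{prop:closed}. To do so we track $a$ from the left and $b$ from the right up to a level $j$ and examine how the two resulting periods interact in $I$. Section~\ref{sec:ends} treats $j\in\{0,n\}$ and Section~\ref{sec:middle} treats $0<j<n$.

\begin{remark}\label{rem:reflect}
Reading a chain backwards gives a chain that defines the same group with $a$ and $b$ interchanged. This \emph{reflection} respects moves, rigidity, and one-relatedness.
\end{remark}

\begin{lemma}\label{lem:moves}
If $c'$ is obtained from $c$ by a move, then $c$ is one-related if and only if $c'$ is.
\end{lemma}

\begin{proof}
By reflection we may assume that the move is made at the left end. By Lemma~\ref{lem:track}, the element $x_0^\alpha=b^{q_1\cdots q_n}$ is a power of every $x_j$ and hence central. A shift replaces $(a,b)$ by $(a^{\pm1}b^{kq_1\cdots q_n},b)$ for some $k$. This is a Nielsen transformation, so it does not change the number of relators needed.

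For a pruning we have $a=x_0$. Put $p=p_0$. The marked generators of $G(c')$ are $a'=x_1^{q_1}$ and $b$, and
\begin{equation}\label{eq:amalgam}
G(c)=\gp{a}*_{a^p=a'}G(c').
\end{equation}
If $R'(a',b)$ defines $G(c')$, then $R'(a^p,b)$ defines $G(c)$.

Conversely, let the cyclically reduced word $R$ define $G(c)$. It involves both generators, since they have infinite order. We claim that it is cyclically a word in $a^p$ and $b$. Otherwise, up to cyclic permutation,
\[ R=a^{m_1}w_1\cdots a^{m_k}w_k\qquad(k\geq1), \]
where $p\nmid m_i$ and each $w_i$ is a reduced word in $a^p$ and $b$ that begins and ends with $b^{\pm1}$. This expression describes a closed path of length $2k$ in the Bass--Serre tree of \eqref{eq:amalgam}. Its image is a finite tree with at least two leaves, and the path backtracks at each leaf. It cannot backtrack at a syllable $a^{m_i}$. So at least two of the $w_i$ represent powers of $a$.

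If $w_i=a^m$ in $G(c)$, then $w_ia^{-m}$ labels an essential loop in $\Gamma$ that is trivial in $\ker\varphi$. By Lemma~\ref{lem:window}\,(a) this loop lies in no window. The path labelled $a^{-m}$ is monotone, so the path labelled $w_i$ lies in no window. As a subpath of the loop $R$, it must therefore pass through the highest vertex. The two subpaths are separated by non-empty powers of $a$, so $R$ passes through its highest vertex twice. This contradicts Lemma~\ref{lem:window}\,(b) and proves the claim.

So we may assume that $R=R'(a^p,b)$. In $K=\pres{a',b}{R'}$ the element $a'$ has infinite order, so $G(c)=\gp{a}*_{a^p=a'}K$. Hence $K$ embeds in $G(c)$, with image $\gp{a^p,b}=G(c')$.
\end{proof}

\subsection{Tracking inside a window}

Until the end of Section~\ref{sec:middle} let $c$ be rigid, so that all its entries are at least $2$. Then $d_0<A<W$ and $d_n<B<W$. The images under $\varphi$ of the elements in Lemma~\ref{lem:track} are
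\[ U_j=q_0\cdots q_jd_j\quad\text{and}\quad V_j=p_j\cdots p_nd_j. \]
We have $U_0=A$, $V_n=B$, and $\gcd(U_j,V_j)=d_j$. For $1\leq j\leq n$, coprimality gives
\begin{equation}\label{eq:lcm}
U_j=p_{j-1}U_{j-1}=\lcm(U_{j-1},e_j),\qquad V_{j-1}=q_jV_j=\lcm(V_j,e_j).
\end{equation}
We split the length of the window as $W=S_j+T_j-d_j$, where
\[ S_j=\sum_{i=0}^je_i-\sum_{i=0}^{j-1}d_i,\qquad T_j=\sum_{i=j+1}^{n+1}e_i-\sum_{i=j+1}^nd_i. \]

\begin{lemma}\label{lem:ineq}
For all $j$ we have $2S_j\leq U_j+e_j\leq2U_j$ and $2T_j\leq V_j+e_{j+1}\leq2V_j$. Moreover, $3S_j\leq2U_j$ if $j>0$, and $3T_j\leq2V_j$ if $j<n$.
\end{lemma}

\begin{proof}
By reflection it suffices to consider $S_j$. We have $S_0=U_0=e_0$. Let $j>0$ and put $Q=q_0\cdots q_{j-1}$, so that $U_j=Qe_j$. By induction,
\[ S_j=S_{j-1}-d_{j-1}+e_j\leq U_{j-1}-d_{j-1}+e_j=\Bigl(\frac{Q-1}{p_{j-1}}+1\Bigr)e_j\leq\frac{Q+1}2\,e_j. \]
This gives the first assertion, and also $3S_j\leq2U_j$ when $Q\geq3$. If $Q=2$, then $p_{j-1}\geq3$ by coprimality, so $S_j\leq\frac43e_j=\frac23U_j$.
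\end{proof}

Fix $j$ and write $p,q,d,U,V,S,T$ for $p_j,q_j,d_j,U_j,V_j,S_j,T_j$. Let $\Delta$ be the graph on $I$ in which integers differing by $U$ are joined by a \emph{$U$-edge} and integers differing by $V$ are joined by a \emph{$V$-edge}. Put
\[ u=(W-U)/d,\qquad v=(W-V)/d. \]
Each component of $\Delta$ lies in one residue class modulo $d$. So, when $u,v>0$, it has at most $\lceil u\rceil$ $U$-edges and at most $\lceil v\rceil$ $V$-edges. Consider the conditions:
\begin{itemize}
\item[(L)] every simple path in $\Delta$ has fewer than $q$ $V$-edges;
\item[(R)] every simple path in $\Delta$ has fewer than $p$ $U$-edges.
\end{itemize}

\begin{lemma}\label{lem:standard}
\begin{itemize}
\item[\textup{(a)}] Let $h,h'$ lie in the same component of $\Delta$. Under \textup{(L)}, if $h\equiv h'\pmod{qd}$, then $h\equiv h'\pmod U$. Under \textup{(R)}, if $h\equiv h'\pmod{pd}$, then $h\equiv h'\pmod V$.
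\item[\textup{(b)}] Suppose that $j=0$ or \textup{(L)} holds, and that $j=n$ or \textup{(R)} holds. Then $c$ is not one-related.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A simple path gives $h'-h=mU+m'V$, with $|m'|<q$ under (L). Now $qd$ divides $U$ and $\gcd(q,V/d)=1$. So if $qd$ divides $h'-h$, then $q$ divides $m'$ and $m'=0$. The other statement is symmetric.

(b) Let $\approx_i$ be congruence modulo $U_i$ for $i<j$ and congruence modulo $V_i$ for $i>j$. Let the classes of $\approx_j$ be the components of $\Delta$. Conditions (C1) and (C2) are immediate. Condition (C3) follows from \eqref{eq:lcm} and Part~(a), since $e_j=qd$ and $e_{j+1}=pd$. If $j>0$, then $0\not\approx_0d_0$, and if $j<n$, then $0\not\approx_nd_n$. Now apply Proposition~\ref{prop:closed}.
\end{proof}

\subsection{Cases where $j=0$ or $j=n$}\label{sec:ends}

\begin{lemma}\label{lem:ends}
If $j\in\{0,n\}$ and $U,V<W$, then $c$ is not one-related.
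\end{lemma}

\begin{proof}
By reflection let $j=0$, so that $S=U=qd$ and $V=\alpha d$. By Lemma~\ref{lem:ineq},
\[ V<W<U+\tfrac23V. \]
This gives $V<3U$ and then $W<3U$. So a simple path never has three consecutive $U$-edges.

Put $\delta=\alpha-2q$. Rigidity gives $\delta\geq0$, and $\delta\neq0$ because $q\geq2$ is coprime to $\alpha$. By Lemma~\ref{lem:ineq} again,
\[ (v+1)d=U+T-V\leq U+\tfrac12(pd-V)=\tfrac12(p-\delta)d. \]
A simple path therefore has at most $2(\lceil v\rceil+1)\leq2\lceil(p-\delta)/2\rceil$ $U$-edges. This number is less than $p$ if $\delta\geq2$. If $\delta=1$, then $\alpha$ and hence $p$ are odd, and the number is $p-1$. Thus (R) holds and Lemma~\ref{lem:standard}\,(b) applies.
\end{proof}

\subsection{Cases where $0<j<n$}\label{sec:middle}

Throughout this subsection let $0<j<n$ and $U,V<W$. Lemma~\ref{lem:ineq} gives $W<\frac23(U+V)$, so $W<2U$ and $W<2V$. Hence each vertex of $\Delta$ meets at most one edge of each kind, and the two kinds alternate along simple paths. The lemma also gives
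\begin{equation}\label{eq:uv}
u+v=\bigl((2S-U)+(2T-V)-2d\bigr)/d\leq q+p-2.
\end{equation}
Here one of (L) and (R) may fail, but only in a restricted situation.

\begin{lemma}\label{lem:special}
If \textup{(R)} fails, then \textup{(L)} holds, $j=n-1$, $q_n=2$, $V=2B$, and $W+B\leq2\min(U,V)$.
\end{lemma}

\begin{proof}
Some simple path has at least $p$ $U$-edges and so at least $p-1$ $V$-edges. Thus $u>p-1$ and $v>p-2$. By \eqref{eq:uv} we get $v<q-1$, which implies (L). Using $U-S\geq S/2$, the two lower bounds give
\begin{equation}\label{eq:S}
V-T+(p-1)d<S<2T-2pd.
\end{equation}
Hence $3(T-pd)>V-d$. Write $q',d',V',T'$ for the quantities with index $j+1$. Then $T-pd=T'-d'$, $V=q'V'$, and $d<pd=q'd'$. It follows that
\[ 3T'>q'(V'-d')+3d'. \]
Since $d'\leq V'$ and $T'\leq V'$, this forces $q'=2$. Then $3T'>2V'$, so $j+1=n$ by Lemma~\ref{lem:ineq}. Consequently $V=2B$, $d_n=pd/2$, and $T=B+pd/2$.

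Now \eqref{eq:S} reads $T-d<S<2B-pd$. The upper bound gives $W=S+T-d<3B$, so $W+B<2V$. The lower bound gives $2S>2T-2d\geq T+B-d$, so
\[ W+B=S+(T+B-d)<3S\leq2U. \qedhere \]
\end{proof}

\begin{lemma}\label{lem:middle}
If $0<j<n$ and $U,V<W$, then $c$ is not one-related.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:standard}\,(b) and reflection we may assume that (R) fails, so Lemma~\ref{lem:special} applies. Since $p_n$ is coprime to $q_n=2$, the number $e_n=pd=2d_n$ divides $V=2B$ but not $B=p_nd_n$.

Put $\mu=\min(U,V)$. Lower ends of edges of $\Delta$ lie in $[0,W-\mu)$ and upper ends lie in $[\mu,W)$. These intervals are disjoint, and all vertices between them are isolated. Define $\rho(h)=h$ for a lower end and $\rho(h)=h-V$ for an upper end.

Let $C$ be a component of $\Delta$ with at least one edge, and let $z\in\rho(C)$. Then $\mu-2B\leq z<W-\mu$, so $W+B\leq2\mu$ yields
\[ W-\mu\leq z+B<\mu. \]
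Thus $z+B$ is an isolated vertex of $\Delta$. In particular, neither $z-B$ nor $z+3B$ lies in $I$. At least one of $z$ and $z+2B$ lies in $C$, and they are adjacent if both lie in $I$. We conclude that
\begin{equation}\label{eq:class}
(z+B\Z)\cap I\ \text{ consists of the isolated vertex $z+B$ and one or two vertices of $C$.}
\end{equation}
In particular, the residue of $z$ modulo $B$ determines both $z$ and $C$.

Call $Y$ a \emph{block} if it is a non-empty intersection of such a set $\rho(C)$ with a residue class modulo $pd$. By \eqref{eq:class}, the following rules define equivalence relations on $I$.
\begin{itemize}
\item For $i<n-1$, the relation $\approx_i$ is congruence modulo $U_i$.
\item The classes of $\approx_{n-1}$ are the components of $\Delta$ with at least one edge, the sets $Y+B$ for blocks $Y$, and the remaining singletons.
\item The classes of $\approx_n$ are the sets $(Y+B\Z)\cap I$ for blocks $Y$, and the remaining residue classes modulo $B$ in $I$.
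\end{itemize}
Conditions (C1) and (C2) hold. By \eqref{eq:lcm}, so does (C3) at all indices below $n-1$.

We check (C3) at index $n$ by splitting classes into residue classes modulo $pd$. For a block $Y\subseteq\rho(C)$, the class $(Y+B\Z)\cap I$ splits into $Y+B$ and $\{h\in C:\rho(h)\in Y\}$. Any remaining class of $\approx_n$ consists of isolated vertices, so no two of its elements differ by $2B$. It therefore splits into singletons. These are exactly the sets obtained by splitting the classes of $\approx_{n-1}$.

At index $n-1=j$ we must show that, for $h\equiv h'\pmod{qd}$, we have $h\approx_{n-1}h'$ if and only if $h\equiv h'\pmod U$. The ``if'' direction is clear. For $h,h'$ in one component of $\Delta$, the converse follows from (L) and Lemma~\ref{lem:standard}\,(a). Suppose then that $h,h'\in Y+B$ for a block $Y\subseteq\rho(C)$. The map $\rho$ is constant on $V$-edges and changes by $\pm(V-U)$ along $U$-edges. By (L) and alternation, a simple path has at most $q$ $U$-edges. Hence $h-h'=k(V-U)$ with $|k|\leq q$. This difference is divisible by both $pd$ and $qd$, while $p$, $q$, and $(V-U)/d$ are pairwise coprime. So $pq$ divides $k$, which gives $h=h'$.

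We have constructed a closed system. Since $n-1=j>0$, it satisfies $0\not\approx_0d_0$, and Proposition~\ref{prop:closed} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

Part~(a) is Lemma~\ref{lem:moves}. If $n=0$, then $G(c)\cong\Z$ and the Euclidean algorithm makes $(a,b)$ Nielsen equivalent to $(x_0,1)$, which proves Part~(b).

For Part~(c), let $c$ be rigid. Since $U_0=A<W$, there is a largest $j$ with $U_j<W$. If also $V_j<W$, then Lemma~\ref{lem:ends} or Lemma~\ref{lem:middle} applies. Otherwise $\Delta$ has no $V$-edges, so (L) holds. In this case $j<n$, because $V_n=B<W$. Then $p_jU_j=U_{j+1}\geq W$, so (R) holds as well and Lemma~\ref{lem:standard}\,(b) applies.

Every chain can be moved to one that is rigid or has length $0$, so the first assertion of the theorem follows from (a)--(c). \qed

\section{Proving Theorems~\ref{thm:B} and~\ref{thm:C}}

\subsection{Generating pairs}

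It remains to pass from arbitrary generating pairs to chains. Reductions of this kind go back to~\cite{Zieschang,Collins77}; see also~\cite{KW,Levitt}. We give proofs for completeness. Let $G$ be a GBS group with Bass--Serre tree $\cT$, and write $G_z$ for the stabilizer of a vertex or edge $z$. Any two of these infinite cyclic groups are commensurable. We write $\tau(g)$ for the translation length of $g$, and call $g$ \emph{elliptic} if $\tau(g)=0$.

\begin{lemma}\label{lem:domain}
Let $H\leq G$ be generated by non-trivial elements $g_i$ fixing vertices $v_i$, and let $\Sigma$ be the subtree spanned by the $v_i$. For each vertex or edge $z$ of $\Sigma$, let $H_z$ be generated by the groups $\gp{g_i}\cap G_z$. Suppose that, for each vertex $w$ of $\Sigma$, distinct edges of $\Sigma$ at $w$ lie in distinct $H_w$-orbits. Then $H$ is the tree product of the $H_z$, and $\Sigma$ is a strict fundamental domain for $H$ on the tree $H\Sigma$, with stabilizers $H_z$.

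The hypothesis holds automatically at any vertex of degree two in $\Sigma$ that is not one of the $v_i$.
\end{lemma}

\begin{proof}
The subgroup lattice of $\Z$ is distributive, so $H_w\cap G_\varepsilon=H_\varepsilon$ for each edge $\varepsilon$ of $\Sigma$ at $w$. Together with the hypothesis, this says that the natural map to $\cT$ from the Bass--Serre tree of the abstract tree product is locally injective. It is therefore injective, and the first assertion follows (see~\cite{Serre}).

Let $w$ be as in the last assertion, with edges $\varepsilon$ and $\varepsilon'$. Each $\gp{g_i}\cap G_w$ fixes the edge pointing towards $v_i$. If $\varepsilon$ and $\varepsilon'$ lie in one $G_w$-orbit, then $G_\varepsilon=G_{\varepsilon'}$ because $G_w$ is abelian. In that case $H_w$ fixes both edges.
\end{proof}

\begin{lemma}\label{lem:elliptic}
If $f,g\in G$ are non-trivial and elliptic, then there are a chain $c$ and an isomorphism $G(c)\to\gp{f,g}$ with $a\mapsto f$ and $b\mapsto g^{\pm1}$. If $G=\gp{f,g}$ is the stem product \eqref{eq:stem} with $n\geq1$, then, after interchanging $f$ and $g$ if necessary, the inner entries of $c$ can be taken to be the exponents in \eqref{eq:stem}.
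\end{lemma}

\begin{proof}
Lemma~\ref{lem:domain} applies to a segment $\Sigma$ joining fixed vertices of $f$ and $g$. It presents $\gp{f,g}$ as a path of infinite cyclic groups, with $f$ and $g$ in the end groups. Successively collapse edges whose group equals an adjacent vertex group, and choose the vertex generators so that $q_0$ and the inner exponents are positive. Lemma~\ref{lem:track} supplies the coprimality conditions.

The group \eqref{eq:stem} has no proper invariant subtree in $\cT$. So if it equals $\gp{f,g}$, then $\Sigma$ maps isomorphically onto $G\backslash\cT$ and $H_z=G_z$ for all $z$. The indices along $\Sigma$ are then the exponents in \eqref{eq:stem}.
\end{proof}

\begin{lemma}\label{lem:hyperbolic}
Suppose that some homomorphism $\varphi\colon G\to\Z$ is injective on vertex stabilizers. Let $f\neq1$ fix a vertex $v$, and let $s$ satisfy $0<\tau(s)\leq\tau(f^ms)$ for all $m\in\Z$. Then the elements $f_i=s^ifs^{-i}$ and the vertices $v_i=s^iv$ \textup{(}$i\in\Z$\textup{)} satisfy the hypothesis of Lemma~\ref{lem:domain}.
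\end{lemma}

\begin{proof}
The tree $\Sigma$ consists of the axis of $s$ and the segments joining the $v_i$ to it. By Lemma~\ref{lem:domain} and equivariance, we need only consider the vertex $w$ of the axis closest to $v$. Let $\varepsilon_-$ and $\varepsilon_+$ be the backward and forward edges of the axis at $w$.

If $v\neq w$, there is a third edge $\varepsilon$, pointing towards $v$. An element of $\gp{f_i}\cap G_w$ fixes $[v_i,w]$, which contains $s^i\varepsilon$. So its image under $\varphi$ lies in $\varphi(G_\varepsilon)$. As $\varphi$ is injective on $G_w$, the element fixes $\varepsilon$. Thus $H_w$ fixes $\varepsilon$.

Suppose that $\varepsilon_-$ and $\varepsilon_+$ lie in one $H_w$-orbit. They then have the same stabilizer, which contains $\gp{f_i}\cap G_w$ for all $i\neq0$. So some $f^m\in G_w$ takes $\varepsilon_+$ to $\varepsilon_-$. Let $y$ be the other endpoint of $\varepsilon_+$. If $\tau(s)\geq2$, then $f^ms$ moves $s^{-1}y$ a distance $\tau(s)-2$, contradicting minimality. If $\tau(s)=1$, then $f^ms$ inverts $\varepsilon_-$, which is impossible.
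\end{proof}

\begin{lemma}\label{lem:pairs}
A non-cyclic one-relator GBS group $G$ has a presentation $\pres{f,s}{R}$ with $f$ elliptic.
\begin{itemize}
\item[\textup{(a)}] If $G\backslash\cT$ is a tree, then $s$ can be chosen elliptic as well.
\item[\textup{(b)}] Otherwise, for every such presentation, $\gp{f,sfs^{-1}}$ has a one-relator presentation on $f$ and $sfs^{-1}$, and $G$ is its HNN extension with stable letter $s$ conjugating the first generator to the second.
\end{itemize}
\end{lemma}

\begin{proof}
The group $G$ is torsion-free and has Euler characteristic $0$; in particular it is not free. The complex of a one-relator presentation whose relator is non-empty and not a proper power is aspherical~\cite[Chapter~III]{LS}. So there are exactly two generators $f$ and $s$. Neither is trivial.

Apply Nielsen transformations to minimize $\tau(f)+\tau(s)$, and suppose that $0<\tau(f)\leq\tau(s)$. If the axes share a segment of length $\tau(f)$, then $\tau(f^{\pm1}s)\leq\tau(s)-\tau(f)$ for one sign, contradicting minimality. If they do not, then $f$ and $s$ generate a free group by ping-pong~\cite[Lemma~2.6]{CM}. So we may take $f$ to be elliptic.

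(a) Assigning non-zero rational values to the vertex generators along the tree $G\backslash\cT$, and rescaling, gives a homomorphism $\varphi$ as in Lemma~\ref{lem:hyperbolic}. Replace $s$ by an element $f^ms$ of least translation length. If it is not elliptic, then by Lemmas~\ref{lem:domain} and~\ref{lem:hyperbolic} the normal closure $N$ of $f$ has infinitely many orbits of vertices. But $G/N$ is cyclic and is generated by the images of the vertex groups, which are finite by commensurability. So $N$ has finite index, a contradiction.

(b) There is an epimorphism $\psi\colon G\to\Z$ that kills all elliptic elements, so $s$ has exponent sum zero in $R$. Up to conjugacy, $R$ is then a cyclically reduced word $R'$ in $f_0,\ldots,f_m$, where $f_i=s^ifs^{-i}$, that involves $f_0$ and $f_m$. The group $G$ is the HNN extension of $\pres{f_0,\ldots,f_m}{R'}$ with $sf_is^{-1}=f_{i+1}$ for $0\leq i<m$ (see~\cite[\S IV.5]{LS}). As $f$ has infinite order, $m\neq0$. If $m\geq2$, the Freiheitssatz makes $\gp{f_0,f_1}$ free of rank two, although $\gp{f_0}$ and $\gp{f_1}$ are commensurable. Hence $m=1$.
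\end{proof}

\subsection{Proofs of the remaining results}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $c$ be reducible. By Theorem~\ref{thm:A} we have $G(c)=\pres{a,b}{R(a,b)}$, and the groups in (b) have the presentations $\pres{a,t}{R(a,ta^{\pm1}t^{-1})}$. So all listed groups are non-cyclic one-relator GBS groups. Conversely, Lemmas~\ref{lem:pairs} and~\ref{lem:elliptic} put any such group into one of the two forms with $c$ one-related. By Theorem~\ref{thm:A}, $c$ is reducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(a) The equivalence follows from Lemma~\ref{lem:pairs}\,(a), Lemma~\ref{lem:elliptic}, and Theorem~\ref{thm:A}. A reducible chain of positive length can be shifted until $q_0=1$ or $p_n=1$, and one more shift brings the other end into the stated range. Shifts preserve reducibility and the inner entries.

(b) The group $G$ in \eqref{eq:loop} is the fundamental group of a circuit of $n$ edges, labelled by the pairs $(p_{j-1},q_j)$. A cyclic permutation does not change this graph of groups, so the condition is sufficient by Theorem~\ref{thm:C}.

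Conversely, take $f$ and $s$ as in Lemma~\ref{lem:pairs}, and let $\psi\colon G\to\Z$ be the map to the fundamental group of the circuit. We may assume that $\psi(s)$ is the positive generator and that $\tau(s)\leq\tau(f^ms)$ for all $m$. The equation $p_0\cdots p_{n-1}=q_1\cdots q_n$ provides a homomorphism $\varphi$ as in Lemma~\ref{lem:hyperbolic}. The normal closure $N$ of $f$ equals $\ker\psi$, since $G/N$ is cyclic and maps onto $\Z$ via $\psi$. So $N$ contains all vertex stabilizers and $N\backslash\cT$ is a line.

By Lemmas~\ref{lem:domain} and~\ref{lem:hyperbolic}, the tree $\Sigma$ spanned by the $v_i$ embeds in this line. Thus $\Sigma$ is the axis of $s$, and $[v_0,v_1]$ runs once around the circuit. Moreover, for $w\in[v_0,v_1]$, the group $G_w$ is generated by the groups $\gp{f_i}\cap G_w$. If $i<0$ and $f_i^m$ fixes $w$, then it fixes $v_0$ and has the same image under $\varphi$ as $f_0^m$, so $f_i^m=f_0^m$. The same applies to $i>1$ and $f_1$. So $i=0$ and $i=1$ already generate $G_w$.

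Lemma~\ref{lem:domain} now identifies $\gp{f_0,f_1}$ with the stem product obtained by cutting the circuit at the image of $v_0$. By Lemmas~\ref{lem:track} and~\ref{lem:pairs}\,(b), the pair $f_0,f_1$ gives a one-related chain for it. Its first and last entries are equal, because $s$ conjugates $f_0$ to $f_1$ and $G_{v_0}$ to $G_{v_1}$. They are also coprime, so both equal $1$. Theorem~\ref{thm:A} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Suppose that \eqref{eq:stem} is a one-relator group. By Theorem~\ref{thm:B}\,(a) and reflection, it has a one-related chain with $q_0=1$ and $2p_n\leq q_1\cdots q_n$. Prune the first pair, and also the last pair if $p_n=1$. By the hypotheses the resulting chain is rigid, which contradicts Theorem~\ref{thm:A}.
\end{proof}

\begin{excursion}
We can also describe the relators to which the tracking argument of~\cite{CW} applies. Let $R(a,b)$ be cyclically reduced and involve both letters, and let $K=\pres{a,b}{R}$. \emph{Then $\gp a\cap\gp b\neq1$ in $K$ if and only if one of $R(a,b)$ and $R(a,b^{-1})$ is a relator for a reducible chain.}

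Sufficiency follows from $a^\alpha=b^\beta$. For necessity, note that $a$ and $b$ have infinite order by the Freiheitssatz. A non-trivial common power is central, and it prevents $K$ from mapping onto $\Z^2$. By Theorem~\ref{thm:piet}, $K$ is $\Z$ or a stem product. The centre of a stem product lies in its edge groups, so in either case $a$ and $b$ are elliptic. Now apply Lemma~\ref{lem:elliptic} and Theorem~\ref{thm:A}.
\end{excursion}

\end{document}
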